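\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\hat{\widehat}
\newcommand\ep{\varepsilon}
\newcommand\KK{\mathcal{K}}
\newcommand\II{\mathcal{I}}
\newcommand\Real{\mathbb{R}}
\newcommand\Int{\mathbb{Z}}
\newcommand\rank{\operatorname{rk}}
\newcommand\wt{\operatorname{wt}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\End{\operatorname{End}}

\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\bf #1.}]}{\endtrivlist}

\title{A Uniform Proof of Reciprocity \\ for Birational Rowmotion on Minuscule Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Okada proved periodicity, reciprocity and file homomesy for birational rowmotion on minuscule posets.
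The first two properties were obtained type by type, with computer algebra in types $E_6$ and $E_7$.
We give a short proof that treats all minuscule posets at once and uses no computer.
Away from the two ends of the poset, the toggle recurrence is the defining relation of the preprojective algebra,
and reciprocity is a single matrix entry of an identity in the path algebra of the Dynkin diagram.
The proof also covers birational Coxeter-motion, including the reciprocity conjectured by Okada.
\par
Mathematics Subject Classification: 05E18 (primary), 06A11, 16G20 (secondary)
\end{abstract}

\section{Introduction}

Combinatorial rowmotion permutes the order ideals of a finite poset
by toggling its elements one at a time, from the top down (see \cite{SW}).
On a minuscule poset its order is the Coxeter number (Rush--Shi \cite{RS}),
and the number of elements of a given color in an order ideal has the same average on every orbit (Rush--Wang \cite{RW}).
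This paper concerns the birational versions of these results.

The birational setting is due to Einstein--Propp \cite{EP}.
Let $\hat{P}$ be a finite poset $P$ together with a new maximum $\hat{1}$ and a new minimum $\hat{0}$.
Fix $A, B > 0$, and let $\KK(P)$ be the set of maps $F : \hat{P} \to \Real_{>0}$ with $F(\hat{1}) = A$ and $F(\hat{0}) = B$.
The \emph{toggle} at $v \in P$ is the involution $\tau_v$ of $\KK(P)$ that changes only the value at $v$, by the rule
\begin{equation}
\label{eq:toggle}
(\tau_v F)(v) = \frac{1}{F(v)} \cdot \frac{\sum_{u \lessdot v} F(u)}{\sum_{w \gtrdot v} 1/F(w)},
\end{equation}
where $\lessdot$ is the covering relation of $\hat{P}$.
\emph{Birational rowmotion} is the map $\rho = \tau_{v_1} \circ \cdots \circ \tau_{v_N}$,
for any linear extension $(v_1, \dots, v_N)$ of $P$.

Now let $P$ be the minuscule poset of a minuscule weight $\lambda$ of a simple Lie algebra $\mathfrak{g}$.
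We write $\Pi$ for the set of simple roots, $h$ for the Coxeter number and $w_0$ for the longest element of the Weyl group.
The poset $P$ has a rank function $\rank : P \to \{1, \dots, h-1\}$, an order-reversing involution $\iota$
and a coloring $c : P \to \Pi$, all recalled in Section~3.
The \emph{file} of $\alpha \in \Pi$ is $P^\alpha = c^{-1}(\alpha)$, and we put $\Phi_\alpha(F) = \prod_{v \in P^\alpha} F(v)$.
Our aim is a simple proof of the following theorem.

\begin{theorem}
\label{thm:main1}
(Okada \cite[Theorem~1.2]{O})
Birational rowmotion on a minuscule poset $P$ has the following properties.
\begin{enumerate}
\item[(a)] (periodicity)
The order of $\rho$ is exactly $h$.
\item[(b)] (reciprocity)
$(\rho^{\rank(v)} F)(v) = AB / F(\iota v)$ for all $v \in P$ and $F \in \KK(P)$.
\item[(c)] (file homomesy)
If $\varpi^\vee$ is the fundamental coweight of $\alpha \in \Pi$, then for all $F \in \KK(P)$
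\begin{equation}
\label{eq:homomesy}
\prod_{k=0}^{h-1} \Phi_\alpha(\rho^k F)
 = A^{h \langle \varpi^\vee, -w_0 \lambda \rangle} B^{h \langle \varpi^\vee, \lambda \rangle}.
\end{equation}
\end{enumerate}
\end{theorem}

Grinberg--Roby \cite{GR1,GR2} proved Part (a) outside type $E_7$, and Part (b) for products of two chains.
For products of two chains there are further proofs in \cite{MR,JL,GR3}, and Part (c) goes back to \cite{EP}.
Okada's proof of Parts (a) and (b) builds on \cite{GR1,GR2}.
It treats shifted staircases by folding, double-tailed diamonds by explicit formulas,
and types $E_6$ and $E_7$ by computer.
We know of no earlier proof that avoids this case analysis.

The same argument applies to Coxeter-motion.
Put $\sigma_\alpha = \prod_{v \in P^\alpha} \tau_v$; the factors commute.
A \emph{Coxeter-motion map} is a composition in which each $\sigma_\alpha$ occurs once.

\begin{theorem}
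\label{thm:main2}
Let $\gamma$ be a Coxeter-motion map on a minuscule poset $P$.
\begin{enumerate}
\item[(a)] (periodicity)
The order of $\gamma$ is exactly $h$.
\item[(b)] (file homomesy)
Equation (\ref{eq:homomesy}) holds with $\gamma$ in place of $\rho$.
\item[(c)] (reciprocity)
Split $\Pi$ into two sets $\Pi_1$, $\Pi_2$ of pairwise orthogonal roots, put $\gamma_i = \prod_{\alpha \in \Pi_i} \sigma_\alpha$,
and let $\delta = \gamma_1 \gamma_2 \gamma_1 \cdots$ with $h$ factors.
Then $(\delta F)(v) = AB / F(\iota v)$ for all $v \in P$ and $F \in \KK(P)$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are \cite[Theorem~1.3]{O}, and Part (c) is \cite[Conjecture~5.4]{O}.
The closest uniform approach is that of Garver--Patrias--Thomas \cite{GPT},
who relate piecewise-linear toggles to reflection functors through generic Jordan forms.
Rush \cite[Section~1]{Ru} points out a gap in their deduction of periodicity,
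and gives a uniform proof for reverse plane partitions of height two.
Tropicalizing the theorems above gives periodicity for every height.

The idea of our proof is to let an orbit define a representation of the path algebra of the Dynkin diagram.
The toggle rule says that the preprojective relation $\mu$ acts by zero, except at the minimum and the maximum of $P$.
An identity that is linear in $\mu$ then equates a contribution $B/F(\cdot)$ from the minimum
with a contribution $F(\cdot)/A$ from the maximum, and this is reciprocity.
No earlier result on rowmotion is used.
Besides basic facts on root systems, we quote only the standard description of the coloring (Proposition~\ref{prop:coloring})
and Steinberg's reduced expression for $w_0$.
The classification enters once, to replace types $B$ and $C$ by simply-laced types.

Section~2 writes all the maps above as one recurrence, and Section~3 collects what we need about minuscule posets.
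Section~4 proves reciprocity.
Periodicity and file homomesy are deduced from it in Sections~5 and~6.

\section{Generalities on products of toggles}

In this section $P$ is a graded poset with ranks $1, \dots, h-1$, and we set $\rank(\hat{0}) = 0$ and $\rank(\hat{1}) = h$.
Congruences are modulo $2$ unless stated otherwise.

\begin{definition}
A \emph{trajectory} is a family of positive numbers $f(v,t)$, indexed by $v \in \hat{P}$ and integers $t \equiv \rank(v)$,
such that $f(\hat{1},t) = A$, $f(\hat{0},t) = B$ and
\begin{equation}
\label{eq:rec}
f(v,t-1) \, f(v,t+1) = \frac{\sum_{u \lessdot v} f(u,t)}{\sum_{w \gtrdot v} 1/f(w,t)}
\qquad (v \in P, \ t \not\equiv \rank(v)).
\end{equation}
A \emph{slice} is a map $\eta : P \to \Int$ such that $\eta(v) \equiv \rank(v)$,
and $|\eta(u) - \eta(v)| = 1$ whenever $u \lessdot v$ in $P$.
\end{definition}

Given a slice $\eta$, let $g_\eta$ be a composition of all the toggles in which, for every covering pair,
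the element with the smaller value of $\eta$ is toggled first.
For example, $\rho = g_\eta$ with $\eta = -\rank$.
The next lemma is a form of the familiar conjugacy between rowmotion and promotion
(see \cite{SW,RS,EP}, and \cite[Corollary~3.4]{F} for a general statement).

\begin{lemma}
\label{lem:slice}
For each slice $\eta$, the formula
$$
f(v, \eta(v) + 2k) = (g_\eta^k F)(v) \qquad (v \in P, \ k \in \Int)
$$
defines a bijection $F \mapsto f$ from $\KK(P)$ to the set of trajectories.
\end{lemma}

\begin{demo}{Proof}
Encode a family $f$ by the sequence $F_k \in \KK(P)$ with $F_k(v) = f(v, \eta(v)+2k)$.
The equation $F_{k+1} = g_\eta F_k$ says that each $F_{k+1}(v)$ is obtained from $F_k(v)$ by (\ref{eq:toggle}),
where a neighbor $u \in P$ carries the value $F_{k+1}(u)$ if $\eta(u) = \eta(v)-1$ and $F_k(u)$ if $\eta(u) = \eta(v)+1$.
In both cases this value is $f(u, \eta(v)+2k+1)$.
Hence $f$ satisfies (\ref{eq:rec}) if and only if $F_{k+1} = g_\eta F_k$ for all $k$.
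\qed
\end{demo}

\section{Minuscule posets}

Let $W$ be the Weyl group and $\Delta^\vee_+$ the set of positive coroots.
We write $\alpha \sim \beta$ for adjacency in the Dynkin diagram, and put $\alpha^* = -w_0 \alpha$.
A nonzero dominant weight $\lambda$ is \emph{minuscule} if $\langle v, \lambda \rangle \in \{0,1\}$ for all $v \in \Delta^\vee_+$.
It is then the fundamental weight of a simple root $\alpha_{\min}$.
The \emph{minuscule poset} is
$$
P = \{ v \in \Delta^\vee_+ : \langle v, \lambda \rangle = 1 \},
$$
where $u \le v$ if $v-u$ is a sum of simple coroots.
This is the order filter of the coroot poset generated by $v_{\min} = \alpha_{\min}^\vee$.
So $P$ is graded by height, covering pairs differ by a simple coroot,
and the maximum $v_{\max}$ is the highest coroot, of rank $h-1$.

Let $w_\lambda$ be the longest element of the stabilizer of $\lambda$.
It sends the simple coroots other than $\alpha_{\min}^\vee$ to negatives of such coroots.
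Hence $\iota v = w_\lambda v$ is an order-reversing involution of $P$, and $\rank(\iota v) = h - \rank(v)$.

\begin{prop}
\label{prop:coloring}
(Proctor \cite[Theorem~11]{P}, Stembridge \cite[Section~5]{Ste})
There is a map $c : P \to \Pi$, the \emph{coloring}, with the following properties.
\begin{enumerate}
\item[(a)]
The map $I \mapsto \wt(I) = \lambda - \sum_{v \in I} c(v)$ is a bijection from the order ideals of $P$ to $W\lambda$,
and $I \subseteq J$ if and only if $\wt(I) - \wt(J)$ is a sum of simple roots.
\item[(b)]
Every order ideal $I$ is the inversion set $\{ v \in \Delta^\vee_+ : w_I v < 0 \}$ of a unique $w_I \in W$.
If $v$ is minimal in $P \setminus I$, then $w_I v = c(v)^\vee$ and $w_{I \cup \{v\}} = s_{c(v)} w_I$.
\end{enumerate}
\end{prop}

Property (a) determines $c$ up to an automorphism of $P$.
Put $d_\alpha(k) = \# \{ v \in P^\alpha : \rank(v) = k \}$ and $m_{\alpha\beta} = -\langle \alpha^\vee, \beta \rangle$.
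The following facts are well known; we derive them without the classification.

\begin{lemma}
\label{lem:local}
\begin{enumerate}
\item[(a)]
An element of $P$ is determined by its rank and its color.
\item[(b)]
If $u, v \in P$ and $\rank(v) = \rank(u)+1$, then $u \lessdot v$ if and only if $c(u) \sim c(v)$.
\item[(c)]
$d_\alpha(k-1) + d_\alpha(k+1) = \sum_{\beta \sim \alpha} m_{\alpha\beta} \, d_\beta(k)$ for $1 \le k \le h-1$.
\item[(d)]
$c(\iota v) = c(v)^*$.
In particular $c(v_{\min}) = \alpha_{\min}$ and $c(v_{\max}) = \alpha_{\min}^*$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
For $\nu \in W\lambda$ we have $\langle \alpha^\vee, \nu \rangle \in \{0, \pm 1\}$,
and $\nu \mp \alpha \in W\lambda$ if and only if $\langle \alpha^\vee, \nu \rangle = \pm 1$.
By Proposition~\ref{prop:coloring}~(a), at most one element of color $\alpha$ can therefore be added to or removed from an order ideal $I$.
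Moreover $\langle \alpha^\vee, \wt(I) \rangle$ is $1$ if one can be added, $-1$ if one can be removed, and $0$ otherwise.

(a), (c)
Let $I_k$ be the set of elements of rank at most $k$.
The elements that can be added to $I_k$ are those of rank $k+1$, and the ones that can be removed are those of rank $k$.
This gives (a) and $\langle \alpha^\vee, \wt(I_k) \rangle = d_\alpha(k+1) - d_\alpha(k)$.
Pairing $\wt(I_{k-1}) - \wt(I_k) = \sum_\beta d_\beta(k) \beta$ with $\alpha^\vee$ gives (c).

(b)
Let $I$ be the order ideal generated by $u$ and $v$, with $u$ and $v$ deleted.
We can add $u$ and then $v$ to $I$, so
$\langle c(v)^\vee, \wt(I) \rangle = 1 + \langle c(v)^\vee, c(u) \rangle$.
Thus $c(u) \neq c(v)$, and these colors are non-adjacent exactly when an element of color $c(v)$ can be added to $I$.
Such an element can also be added to $I \cup \{u\}$, so it must be $v$.
Finally, $v$ can be added to $I$ exactly when $v$ does not cover $u$.

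(d)
Choose $I$ with $v$ minimal in $P \setminus I$.
The element $w_0 w_I w_\lambda$ keeps $\Delta^\vee_+ \setminus P$ positive,
and for $u \in P$ it makes $\iota u$ negative exactly when $u \notin I$.
So it equals $w_J$ with $J = \iota(P \setminus I)$.
Since $\iota v$ is maximal in $J$, Proposition~\ref{prop:coloring}~(b) gives
$-c(\iota v)^\vee = w_J \iota v = w_0 w_I v = w_0 c(v)^\vee$.
The case $I = \emptyset$ of the same proposition gives $c(v_{\min}) = \alpha_{\min}$.
\qed
\end{demo}

\begin{lemma}
\label{lem:Coxeter}
Every Coxeter-motion map $\gamma$ is of the form $g_\eta$ for a slice $\eta$.
\end{lemma}

\begin{demo}{Proof}
The Dynkin diagram is a tree.
So there is $\xi : \Pi \to \Int$ such that $\xi(\alpha_{\min}) = 1$,
and $\xi(\beta) = \xi(\alpha)+1$ whenever $\alpha \sim \beta$ and $\sigma_\alpha$ is applied before $\sigma_\beta$.
By Lemma~\ref{lem:local}~(b), $\eta = \xi \circ c$ is a slice and $\gamma = g_\eta$.
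\qed
\end{demo}

\section{Reciprocity}

Both main theorems will follow from one statement about trajectories.

\begin{theorem}
\label{thm:key}
Every trajectory $f$ on a minuscule poset $P$ satisfies
$$
f(v,t) \, f(\iota v, t+h) = AB \qquad (v \in P, \ t \equiv \rank(v)).
$$
\end{theorem}

This depends only on the pair $(P, \iota)$, so we may assume that $\mathfrak{g}$ is simply-laced.
Indeed, the remaining cases are $(C_n, \varpi_1)$ and $(B_n, \varpi_n)$.
The first gives a chain, as does $(A_{2n-1}, \varpi_1)$.
The second gives $\{ \ep_i + \ep_j : 1 \le i \le j \le n \}$,
and $\ep_i + \ep_j \mapsto \ep_i + \ep_{j+1}$ is an isomorphism onto the poset of $(D_{n+1}, \varpi_{n+1})$.
It commutes with $\iota$, because in both types $w_\lambda$ reverses the order of the coordinates.

\subsection{An identity in the path algebra}

Replace each edge of the Dynkin diagram by two opposite arrows $a$ and $\bar{a}$, where $\bar{\bar{a}} = a$.
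Let $T$ be the path algebra over $\Real$.
Paths are composed from right to left and graded by length, and $e_\alpha$ is the trivial path at $\alpha$.
Put
$$
\mu = \sum_{a} \bar{a} a, \qquad \II = T \mu T, \qquad \Lambda = T / \II,
$$
where the sum runs over all arrows.
Then $\Lambda = \bigoplus_k \Lambda_k$ is the preprojective algebra; no signs are needed in $\mu$ because the diagram is bipartite.
The next proposition is classical (see \cite{BBK,EE}).
We include its short proof by the reflection argument of \cite{BGP}.

\begin{prop}
\label{prop:Frobenius}
Let $\alpha \in \Pi$.
Then $\Lambda_{h-1} e_\alpha = 0$, and $\Lambda_{h-2} e_\alpha = e_{\alpha^*} \Lambda_{h-2} e_\alpha$ is one-dimensional.
For each nonzero $x \in \Lambda_k e_\alpha$ there is a path $y$ of length $h-2-k$ with $yx \neq 0$.
\end{prop}

\begin{demo}{Proof}
Let $\Pi_{(k)}$ be the set of vertices whose distance from $\alpha$ is congruent to $k$,
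and put $s_{(k)} = \prod_{\beta \in \Pi_{(k)}} s_\beta$.
By Steinberg's theorem (\cite{St}; see \cite[V, \S6, Exercise~2]{B}),
$s_{(h-1)} \cdots s_{(1)} s_{(0)}$ is a reduced expression for $w_0$.
Hence the roots $\nu_k = s_{(k)} \cdots s_{(1)} \alpha$ are positive for $0 \le k \le h-1$, and $\nu_{h-1} = \alpha^*$.

Put $M_k = \Lambda_k e_\alpha$ and $M_{-1} = 0$.
For $k \ge 0$ and $\beta \in \Pi_{(k+1)}$, the definition of $\Lambda$ gives an exact sequence
\begin{equation}
\label{eq:mesh}
e_\beta M_{k-1} \longrightarrow \bigoplus_{\beta' \sim \beta} e_{\beta'} M_k \longrightarrow e_\beta M_{k+1} \longrightarrow 0,
\end{equation}
whose maps are left multiplications by arrows.
Regard $N_k = M_{k-1} \oplus M_k$ as a representation of the quiver with arrows from $\Pi_{(k-1)}$ to $\Pi_{(k)}$.
We show by induction on $k \le h-1$ that $\End N_k = \Real$ and that the dimension vector $\sum_\beta \dim(e_\beta N_k) \beta$ is $\nu_k$.

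The case $k=0$ is clear, so assume the claim for some $k \le h-2$.
Then $M_k \neq 0$, for otherwise $\nu_k$ is supported on $\Pi_{(k+1)}$ and $\nu_{k+1} = -\nu_k$ is negative.
The kernel of the first map in (\ref{eq:mesh}) is thus a proper direct summand of $N_k$, so it is zero.
Counting dimensions in (\ref{eq:mesh}), we find that $N_{k+1}$ has dimension vector $s_{(k+1)} \nu_k = \nu_{k+1}$.
An endomorphism of $N_{k+1}$ preserves the kernels of the second maps, so it induces an endomorphism of $N_k$.
It is therefore scalar on $M_k$, and by surjectivity also on $M_{k+1}$.
This completes the induction.

Since $\nu_{h-1} = \alpha^*$ and $M_{h-2} \neq 0$, the space $M_{h-2}$ is a line at $\alpha^*$ and $M_{h-1} = 0$.
The last assertion follows by repeated use of the injectivity just proved.
\qed
\end{demo}

Choose a linear form $\varphi$ on $\Lambda$ that vanishes in degrees below $h-2$ and is nonzero on each line $\Lambda_{h-2} e_\alpha$.
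By the proposition, the pairing $(y,x) \mapsto \varphi(yx)$ is nondegenerate.
Fix a basis $\{b\}$ of $\Lambda$ consisting of images of paths, and write $|b|$ for the degree of $b$.
Let $\{ b^\dagger \}$ be the dual basis, so that $\varphi(b_1^\dagger b_2) = \delta_{b_1,b_2}$.
Then
\begin{equation}
\label{eq:dual}
b \in e_\beta \Lambda_k e_\alpha \quad \text{implies} \quad b^\dagger \in e_{\alpha^*} \Lambda_{h-2-k} e_\beta.
\end{equation}
Fix also a linear, degree-preserving section $L : \Lambda \to T$ of the quotient map.
The following lemma is a version of the identity behind Schofield's periodic resolution of $\Lambda$ (see \cite{BBK,EE}).

\begin{lemma}
\label{lem:Omega}
The element $\Omega = \sum_b (-1)^{|b|} L(b^\dagger) \, \mu \, L(b)$ belongs to $\II^2$.
\end{lemma}

\begin{demo}{Proof}
For every arrow $a$ we have, in $\Lambda \otimes_\Real \Lambda$,
\begin{equation}
\label{eq:Casimir}
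\sum_b (-1)^{|b|} \, b^\dagger \otimes ab = - \sum_b (-1)^{|b|} \, b^\dagger a \otimes b.
\end{equation}
Indeed, $\varphi(b_2^\dagger a b_1)$ vanishes unless $|b_2| = |b_1|+1$,
so the coefficient of $b_1^\dagger \otimes b_2$ on each side is $(-1)^{|b_1|} \varphi(b_2^\dagger a b_1)$.
Now consider
$$
\sum_{a,b} (-1)^{|b|} \bigl( L(b^\dagger) \bar{a} - L(b^\dagger \bar{a}) \bigr) \bigl( a L(b) - L(ab) \bigr).
$$
Both brackets lie in $\II$, so this sum lies in $\II^2$.
Expand it and apply (\ref{eq:Casimir}) to the two terms containing $L(ab)$. The result is
$$
\Omega + \sum_{a,b} (-1)^{|b|}
\Bigl( L(b^\dagger a) \bar{a} - L(b^\dagger \bar{a}) a - L(b^\dagger a \bar{a}) \Bigr) L(b).
$$
After summing over $a$, the first two terms in the bracket cancel.
The third vanishes because $\sum_a a \bar{a} = \mu$ is zero in $\Lambda$.
\qed
\end{demo}

\subsection{The representation attached to a trajectory}

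Number the simple roots $\alpha_1, \dots, \alpha_n$.
For a covering pair $u \lessdot v$ in $P$ with $u = \sum_i u_i \alpha_i^\vee$ and $v = u + \alpha_j^\vee$, put
$\sgn(u,v) = (-1)^{u_1 + \dots + u_{j-1}}$.
Let $V$ be the real vector space with basis $P$, on which $e_\alpha$ acts as the projection onto the span of $P^\alpha$.
For an arrow $a : \alpha \to \beta$ and $v \in P^\alpha$, define
\begin{align*}
U_a v &= \sgn(v,w) \, w && \text{if $v \lessdot w$ with $w \in P^\beta$,} \\
D_a v &= (-1)^{\rank(v)} \sgn(u,v) \, u && \text{if $u \lessdot v$ with $u \in P^\beta$,}
\end{align*}
and let $U_a v$ and $D_a v$ be zero in all other cases.
By Lemma~\ref{lem:local}~(a), $w$ and $u$ are unique when they exist.
We obtain two representations $x \mapsto U_x$ and $x \mapsto D_x$ of $T$.
Up to conventions, these are the heap modules of \cite{DEKM}.

\begin{lemma}
\label{lem:UD}
\begin{enumerate}
\item[(a)]
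$U_\mu = D_\mu = 0$. Hence $U$ and $D$ are representations of $\Lambda$.
\item[(b)]
If $x \in \Lambda_k e_{\alpha_{\min}}$ is nonzero, then $U_x v_{\min} \neq 0$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
(a)
Let $v$ and $w$ have the same color, with $\rank(w) = \rank(v)+2$.
By Lemma~\ref{lem:local}~(b) and (c), exactly two elements lie between them.
These are $v + \alpha_i^\vee$ and $v + \alpha_j^\vee$, where $i \neq j$ and $w = v + \alpha_i^\vee + \alpha_j^\vee$.
The two chains from $v$ to $w$ have opposite products of signs.
So the entries of $U_\mu$ and $D_\mu$ between $v$ and $w$ vanish, and no other entries can be nonzero.

(b)
The colors along a maximal chain form a path $p$ of length $h-2$ with $U_p v_{\min} = \pm v_{\max}$.
By Proposition~\ref{prop:Frobenius}, some $yx$ is a nonzero multiple of $p$ in $\Lambda$.
Hence $U_y U_x v_{\min} \neq 0$.
\qed
\end{demo}

Let $f$ be a trajectory.
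For $t \in \Int$, let $V_t$ be a copy of the span of $\{ v \in P : \rank(v) \equiv t \}$, with basis vectors written $[v,t]$.
Let $f_t$ be the diagonal operator on $V_t$ with entries $f(v,t)$.
We make $Y = \bigoplus_t V_t$ into a $T$-module by letting $e_\alpha$ act as before and letting an arrow $a$ act as
\begin{equation}
\label{eq:action}
U_a + f_{t+1} D_a f_t^{-1} : V_t \longrightarrow V_{t+1}.
\end{equation}
The next lemma is the point at which the toggle rule enters.

\begin{lemma}
\label{lem:mu}
In $Y$ we have
$$
\mu \, [v,t] = (-1)^{\rank(v)}
\left( \delta_{v,v_{\max}} \frac{f(v,t+2)}{A} - \delta_{v,v_{\min}} \frac{B}{f(v,t)} \right) [v,t+2].
$$
\end{lemma}

\begin{demo}{Proof}
By (\ref{eq:action}), $\mu$ acts on $V_t$ as
$$
U_\mu + f_{t+2} D_\mu f_t^{-1}
+ \sum_a \left( U_{\bar{a}} f_{t+1} D_a f_t^{-1} + f_{t+2} D_{\bar{a}} f_{t+1}^{-1} U_a \right).
$$
The first two terms are zero.
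The remaining sum preserves rank and color, so it sends $[v,t]$ to
$$
(-1)^{\rank(v)} \left( \sum_{u \in P, \, u \lessdot v} \frac{f(u,t+1)}{f(v,t)}
- \sum_{w \in P, \, w \gtrdot v} \frac{f(v,t+2)}{f(w,t+1)} \right) [v,t+2].
$$
By (\ref{eq:rec}), the bracket would vanish if the sums ran over $\hat{P}$.
The missing terms $u = \hat{0}$ and $w = \hat{1}$ give the stated formula.
\qed
\end{demo}

\subsection{Proof of reciprocity}

We write $(w | X | v)$ for the coefficient of $w$ in $Xv$, where $X$ is an operator on $V$.

\begin{demo}{Proof of Theorem~\ref{thm:key}}
Fix $v \in P$ of rank $r$ and an integer $t \equiv r$.
For $x \in T$, let $\ell(x)$ be the coefficient of $[\iota v, t+h]$ in $x \, [v,t]$.
This linear form is supported in degree $h$.

\emph{Step 1: $\ell$ vanishes on $\II^2$.}
Let $x$ be a product of paths and copies of $\mu$, of total degree $h$.
Expand $x \, [v,t]$ and follow the rank in each term.
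An arrow makes a step $+1$ or $-1$.
By Lemma~\ref{lem:mu}, a factor $\mu$ contributes only through $v_{\min}$ or $v_{\max}$.
We record these contributions as the pairs of steps $1 \to 0 \to 1$ and $h-1 \to h \to h-1$, respectively.
Each term of $\ell(x)$ then gives a walk of $h$ steps from $r$ to $h-r$ that meets $\{0,h\}$ once for each factor $\mu$.

Going from $r$ to $h-r$ by way of $0$ takes at least $h$ steps, and so does going by way of $h$.
So only two such walks meet $\{0,h\}$:
one goes straight down to $0$ and then straight up, and the other goes straight up to $h$ and then straight down.
Each meets $\{0,h\}$ only once.
Hence $\ell(x) = 0$ if $x$ has two factors $\mu$.

\emph{Step 2: evaluation of $\ell(\Omega)$.}
By Lemma~\ref{lem:Omega} and Step~1, we have $\ell(\Omega) = 0$.
Only the two walks above contribute to $\ell(\Omega)$.
A run of up-steps acts through $U$.
Along a run of down-steps the operators $f_s$ telescope, so a path $y$ of length $k$ acts on $V_s$ as $f_{s+k} D_y f_s^{-1}$.
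The first walk requires $|b| = r-1$, and its factors depending on $f$ multiply to
$$
\frac{B}{f(v_{\min}, t+r-1)} \cdot \frac{f(v_{\min}, t+r-1)}{f(v,t)} = \frac{B}{f(v,t)}.
$$
The second walk requires $|b| = h-r-1$, and its factors depending on $f$ multiply to
$$
\frac{f(\iota v, t+h)}{f(v_{\max}, t+h-r+1)} \cdot \frac{f(v_{\max}, t+h-r+1)}{A} = \frac{f(\iota v, t+h)}{A}.
$$
The signs coming from $(-1)^{|b|}$ and Lemma~\ref{lem:mu} are $(-1)^{r-1}$ and $(-1)^r$, respectively. Therefore
\begin{equation}
\label{eq:two}
K_0 \, \frac{B}{f(v,t)} = K_1 \, \frac{f(\iota v, t+h)}{A},
\end{equation}
where the constants
$$
K_0 = \sum_{|b| = r-1} (\iota v | U_{b^\dagger} | v_{\min}) (v_{\min} | D_b | v),
\qquad
K_1 = \sum_{|b| = h-r-1} (\iota v | D_{b^\dagger} | v_{\max}) (v_{\max} | U_b | v)
$$
depend on $v$ but not on $f$ or $t$.

\emph{Step 3: $K_0 \neq 0$.}
We have $K_0 = (\iota v | U_x | v_{\min})$ with $x = \sum_b (v_{\min} | D_b | v) \, b^\dagger$.
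The colors along a saturated chain from $v$ down to $v_{\min}$ form a path $p$ with $D_p v = \pm v_{\min}$, so $x \neq 0$.
Only those $b$ in $e_{\alpha_{\min}} \Lambda_{r-1} e_{c(v)}$ contribute to $x$,
so $x \in e_{c(v)^*} \Lambda_{h-r-1} e_{\alpha_{\min}}$ by (\ref{eq:dual}).
By Lemma~\ref{lem:UD}~(b), $U_x v_{\min}$ is a nonzero combination of elements of rank $h-r$ and color $c(v)^*$.
By Lemma~\ref{lem:local}~(a) and (d), the only such element is $\iota v$.

\emph{Step 4: $K_0 = K_1$.}
By (\ref{eq:two}) and Step~3, there is a constant $\kappa = K_0/K_1 > 0$ such that
$f(v,t) f(\iota v, t+h) = \kappa AB$ for all trajectories $f$ and all $t \equiv r$.
Let $\iota$ exchange $\hat{0}$ and $\hat{1}$.
Since $\iota$ reverses the order, $f'(u,s) = AB / f(\iota u, h-s)$ satisfies (\ref{eq:rec}) and is again a trajectory.
Hence
$$
\kappa AB = f'(v,t) f'(\iota v, t+h) = \frac{(AB)^2}{f(\iota v, h-t) f(v,-t)} = \frac{AB}{\kappa},
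$$
and so $\kappa = 1$.
\qed
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:main1} (b)}
Let $f$ be the trajectory of $F$ for the slice $\eta = -\rank$, and put $r = \rank(v)$.
Then $(\rho^r F)(v) = f(v,r)$ and $F(\iota v) = f(\iota v, r-h)$.
The product of these values is $AB$ by Theorem~\ref{thm:key}.
\qed
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:main2} (c)}
By Lemma~\ref{lem:local}~(b), one of $\gamma_1$, $\gamma_2$ toggles the elements of even rank, and the other toggles those of odd rank.
For a trajectory $f$ and $k \in \Int$, put $F^{(k)}(v) = f(v,t)$, where $t \in \{k, k+1\}$ and $t \equiv \rank(v)$.
By (\ref{eq:rec}), toggling all elements of rank congruent to $k$ turns $F^{(k)}$ into $F^{(k+1)}$.
Choose $k$ so that this is the factor of $\delta$ applied first, and use Lemma~\ref{lem:slice} to choose $f$ with $F^{(k)} = F$.
Then $\delta F = F^{(k+h)}$, and $F^{(k+h)}(v) = AB / F^{(k)}(\iota v)$ by Theorem~\ref{thm:key}.
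\qed
\end{demo}

\begin{remark}
For the $2 \times 2$ square, of type $(A_3, \varpi_2)$, the whole argument fits in one line.
Take the arrows $a : \alpha_1 \to \alpha_2$ and $a' : \alpha_2 \to \alpha_3$, and the elements $y$, $z$ of colors $\alpha_1$, $\alpha_3$.
Apply the identity $a' a \mu - a' \mu a + \mu a' a = 0$ of $T$ to $[y,t]$.
The outer terms vanish, and the middle term gives $B/f(y,t) = f(z,t+4)/A$.
\end{remark}

\section{Periodicity}

\begin{demo}{Proof of Theorem~\ref{thm:main1} (a) and Theorem~\ref{thm:main2} (a)}
Let $g$ be $\rho$ or $\gamma$.
By Lemmas~\ref{lem:slice} and \ref{lem:Coxeter}, $g^k$ is the identity if and only if every trajectory has period $2k$ in $t$.
Applying Theorem~\ref{thm:key} twice gives $f(v,t+2h) = f(v,t)$, so $g^h = 1$.

Conversely, put $\chi(s) = 2$ if $2h$ divides $s$ and $\chi(s) = 1$ otherwise, and let $\theta(r,t) = \chi(t+r)/\chi(t-r)$.
Then
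$$
\theta(r,t-1) \, \theta(r,t+1) = \theta(r-1,t) \, \theta(r+1,t), \qquad \theta(0,t) = \theta(h,t) = 1.
$$
So if $f$ is a trajectory, then so is $\theta(\rank(v),t) f(v,t)$.
If $g^k = 1$, both have period $2k$, and hence so does $\theta(1,t)$ for odd $t$.
Since $\theta(1,t) = 2$ exactly when $2h$ divides $t+1$, it follows that $h$ divides $k$.
\qed
\end{demo}

\section{File homomesy}

We follow the idea of \cite[Section~6]{O}: multiplying the toggle relations along a file produces the Cartan matrix.
Lemma~\ref{lem:local} replaces the type-by-type description of the files used there.
In this section $\mathfrak{g}$ is of any type.

\begin{demo}{Proof of Theorem~\ref{thm:main1} (c) and Theorem~\ref{thm:main2} (b)}
Let $g$ be $\rho$ or $\gamma$, and let $f$ be the trajectory of $F$ for the corresponding slice.
Since $f$ has period $2h$, we have
$$
n_\alpha := \log \prod_{k=0}^{h-1} \Phi_\alpha(g^k F) = \sum_{v \in P^\alpha} \sum_{t} \log f(v,t),
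$$
where $t$ runs over the $h$ residues modulo $2h$ with $t \equiv \rank(v)$.

Fix $\alpha$, and multiply (\ref{eq:rec}) over all $v \in P^\alpha$ and over one period in $t$.
The left-hand side becomes $e^{2 n_\alpha}$.
On the right-hand side, $\hat{0}$ contributes $B^h$ if $\alpha = \alpha_{\min}$, and $\hat{1}$ contributes $A^h$ if $\alpha = \alpha_{\min}^*$.
For $1 \le k \le h-1$, let $S_k$ be the set of elements of rank $k$ whose color is adjacent to $\alpha$.
By Lemma~\ref{lem:local}~(b), the elements of rank $k$ contribute, for each $t \equiv k$, the factor
$$
\Bigl( \sum_{y \in S_k} f(y,t) \Bigr)^{d_\alpha(k+1)} \Bigl( \sum_{y \in S_k} \frac{1}{f(y,t)} \Bigr)^{-d_\alpha(k-1)}
= \prod_{y \in S_k} f(y,t)^{m_{\alpha, c(y)}},
$$
where $0^0 = 1$.
To check this equality, note that
$\sum_{y \in S_k} m_{\alpha,c(y)} = d_\alpha(k-1) + d_\alpha(k+1) \le 2$ by Lemma~\ref{lem:local}~(a) and (c).
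This settles the case $\# S_k \le 1$.
If $\# S_k = 2$, then both $d$'s and both $m$'s equal $1$, and the equality reads $(p+q)/(p^{-1}+q^{-1}) = pq$.

Taking logarithms, we obtain
$$
2 n_\alpha - \sum_{\beta \sim \alpha} m_{\alpha\beta} n_\beta
= h \, \delta_{\alpha, \alpha_{\min}^*} \log A + h \, \delta_{\alpha, \alpha_{\min}} \log B.
$$
Thus $\sum_\beta n_\beta \beta$ and $h (\log A) (-w_0 \lambda) + h (\log B) \lambda$
have the same pairing with every simple coroot, so they are equal.
Pairing both with $\varpi^\vee$ gives (\ref{eq:homomesy}).
\qed
\end{demo}

\end{document}
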